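\documentclass{amsart}
\usepackage{amssymb,enumerate,url,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^{3}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{The 3-manifolds in which cover-isotopic links are isotopic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two links in a 3-manifold are cover-isotopic if their preimages in some finite cover are isotopic.
Kotorii, Mahmoudi, Matsumoto, and Yoshida proved that cover-isotopy implies isotopy in the solid torus, the thickened torus, and the 3-torus, and Yoshida proved it in projective space.
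We determine all compact orientable 3-manifolds, prime or not and with arbitrary boundary, in which this implication holds.
The only obstructions come from embedded Klein bottles, arithmetic relations among the multiplicities of Seifert pieces, and spherical summands.
In particular, the implication holds in all hyperbolic 3-manifolds, thickened surfaces, and handlebodies, and in the Poincar\'e homology sphere.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

A periodic tangle in $\bbR^{3}$, such as a textile or an entangled crystal, is encoded by a link in $S^{1} \times D^{2}$, $T^{2} \times I$, or $T^{3}$.
Enlarging the unit cell replaces this link by its preimage in a finite cover, and one wants to know whether any information is lost.
The question makes sense in every 3-manifold $X$.
Following \cite{KMMY}, we call two links in $X$ \emph{cover-isotopic} if their preimages in some finite cover of $X$ are isotopic.
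We call $X$ \emph{cover-rigid} if any two cover-isotopic links in $X$ are isotopic.

Kotorii, Mahmoudi, Matsumoto, and Yoshida \cite[Theorem 1.1]{KMMY} proved that $S^{1} \times D^{2}$, $T^{2} \times I$, and $T^{3}$ are cover-rigid.
The first case contains the theorem of Gonz\'alez-Meneses \cite{Gon03} that roots of braids are unique up to conjugacy.
Yoshida \cite{Yos25} then proved that $\RP$ is cover-rigid.
When the preimage is a prime knot, this goes back to the uniqueness of free periods, due to Sakuma \cite{Sak86} and to Boileau and Flapan \cite{BF87}.
In the opposite direction, counterexamples are known in certain lens spaces \cite{Man14, Yos24} and in the twisted $I$-bundle over the Klein bottle \cite{KMMY}.

\subsection{Summary of results}

We decide cover-rigidity for every compact orientable 3-manifold.
A list of integers $p_{1}, \dots, p_{k} \geq 2$ is \emph{independent} if
\[
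\frac{\epsilon_{1}}{p_{1}} + \dots + \frac{\epsilon_{k}}{p_{k}} \in \bbZ, \qquad \epsilon_{i} \in \{ -1, 0, 1 \},
\]
holds only when all $\epsilon_{i}$ vanish.
For example, pairwise coprime lists and $(2,3,4)$ are independent, while $(p,p)$ and $(2,3,6)$ are not.
Let $O^{*}$ and $I^{*}$ be the binary octahedral and binary icosahedral groups.
An isotopy of links can be made to miss finitely many points, so we may always cap off boundary spheres.

\begin{thm}[Theorems \ref{thm:necessary} and \ref{thm:sufficient}]
\label{thm:main}
Let $X$ be a compact connected orientable 3-manifold with no boundary spheres.
Then $X$ is cover-rigid if and only if either $X$ is $S^{3}/O^{*}$ or $S^{3}/I^{*}$, or $X$ satisfies all of the following conditions.
\begin{enumerate}
\item[\textup{(K)}] $X$ contains no embedded Klein bottle.
\item[\textup{(S)}] In each Seifert fibered JSJ piece of each aspherical prime summand of $X$, the multiplicities of the singular fibers are independent.
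\item[\textup{(F)}] Every prime summand of $X$ with finite non-trivial fundamental group is $\RP$.
\end{enumerate}
\end{thm}

No assumption is made on the links or on the cover.

\begin{cor}
\label{cor:examples}
The following compact orientable 3-manifolds are cover-rigid:
\begin{enumerate}
\item those whose interior has a complete hyperbolic metric, including handlebodies and thickened closed surfaces of positive genus;
\item circle bundles over orientable surfaces of positive genus, and torus bundles with Anosov monodromy;
\item submanifolds of $S^{3}$, and integral homology spheres that do not have $S^{3}/I^{*}$ as a proper summand.
\end{enumerate}
The only cover-rigid closed flat manifold is $T^{3}$.
The only cover-rigid spherical manifolds are $S^{3}$, $\RP$, $S^{3}/O^{*}$, and $S^{3}/I^{*}$.
\end{cor}

The strategy of cutting the link complement along spheres and tori, and comparing two deck actions by Mostow rigidity, is taken from \cite{KMMY}.
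The linearization argument for free involutions is taken from \cite{Yos25}.
We also use Borel's fixed point argument for aspherical manifolds together with the equivariant sphere theorem, as Chen and Tshishiku do in \cite{CT}.
The main theorems of \cite{KMMY, Yos25} are not used in the proof.

Three further difficulties arise in a general manifold.
There need not be an outermost JSJ piece, and we use instead a canonical subtree of the JSJ tree in the universal cover.
Seifert fibered links can no longer be listed, and we use a weighted count of fibers, which is where (S) enters.
Finally, a diffeomorphism of a connected sum that acts trivially on $\pi_{1}$ may be a non-trivial sphere twist.
We control these twists by following frames along large tripods.

Section~\ref{section:prelim} collects the background.
Section~\ref{section:examples} proves that the conditions are necessary.
Section~\ref{section:jsj} describes the JSJ decomposition of a link complement in the universal cover, and Section~\ref{section:isotopy} proves that the conditions are sufficient.

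\section{Preliminaries}
\label{section:prelim}

We work in the smooth category and use geometrization freely; see \cite{AFW, Hat, Sco83} for standard facts.
The manifold $X$ is compact, connected, oriented, and without boundary spheres.
Links are unoriented and lie in the interior.
Diffeomorphisms preserve orientation, and $S^{3}$ is not counted as a prime summand.
We write $\pi = \pi_{1}(X)$, and we write $U$ for the universal cover of $X$.
The stabilizer in $\pi$ of an object $a$ is $\pi_{a}$.

Let $\cR$ be the class consisting of $S^{3}/O^{*}$, $S^{3}/I^{*}$, and the manifolds satisfying (K), (S), and (F).
It is closed under passing to connected summands.
Both $S^{1} \times S^{2}$ and $\RP \# \RP$ contain Klein bottles.
Hence a manifold in $\cR$ has no non-separating sphere and at most one spherical summand.
It contains no Klein bottle, also in the two exceptional cases, since a spherical manifold containing one is a lens space or a prism manifold.

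\subsection{Prime decomposition}

In this subsection $X$ has no non-separating sphere.
A \emph{splitting} $X = Y_{1} \# \dots \# Y_{k}$ is a family of disjoint once-punctured manifolds $Y_{j}^{\circ} \subset X$ whose complement is a punctured 3-sphere.
A \emph{slide} drags one $Y_{j}^{\circ}$ around a loop in the rest of $X$.
A prime summand is \emph{thick} if it is aspherical and not a solid torus.
We use the following facts; see \cite{McC86, McC90} and \cite[Section 2]{HW10} for the first three.

\begin{enumerate}
\item[(P1)] Any two prime splittings are related by slides and isotopies.
Thus each prime summand is well defined as an oriented manifold together with a conjugacy class of embeddings of its group in $\pi$.
\item[(P2)] For any splitting, an outer automorphism of $\pi$ that restricts to a conjugation on each $\pi_{1}(Y_{j})$ is induced by a product of slides.
The slides can be chosen to fix $\partial X$ and a given link in $\bigcup Y_{j}^{\circ}$.
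\item[(P3)] For a prime summand $Y$, let $\tau_{Y}$ be the mapping class of the twist about the sphere in $\partial Y^{\circ}$.
These classes do not depend on the prime splitting, they commute, and they have order at most two.
The twist about any sphere is the product of the $\tau_{Y}$ over the summands on either side.
If $Y$ is $\RP$ or a solid torus, then $\tau_{Y} = 1$, because $Y$ has a circle action with a fixed point.
\item[(P4)] A compressible torus $T$ in $X$ separates, and the side containing a compressing disk has the form $V \# Z$, with $V$ a solid torus.
Replacing this side by $V$ gives a manifold $X'$ with $X = X' \# Z$.
Rotating $V$ about its core shows that the twist along $T$ in the direction of the meridian of $V$ is isotopic to the twist about the summing sphere.
\end{enumerate}

\begin{lem}
\label{lem:embed}
The manifold $U$ embeds in $S^{3}$.
Moreover, let $Y^{\circ}$ belong to a splitting, let $P$ be a component of its preimage in $U$, and let $\widehat{Y} \supset P$ be the universal cover of $Y$.
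Then the inclusion of $P$ extends to a $\pi_{P}$-equivariant embedding $U \to \widehat{Y}$ sending each component of $U \setminus P$ into the corresponding ball of $\widehat{Y} \setminus P$.
\end{lem}
\begin{proof}
The universal cover of a prime summand is $S^{3}$ or has interior $\bbR^{3}$, so it embeds in $S^{3}$.
The manifold $U$ is a connected sum of such covers along a tree.
We embed them one after another, each in a ball removed from its predecessor.
By Alexander's theorem, each side of a sphere in $U$ then embeds in a ball bounded by that sphere, which gives the second assertion.
\end{proof}

\begin{lem}
\label{lem:kernel}
Let $X \in \cR$, and let $h$ be a diffeomorphism of $X$ that is the identity on $\partial X$ and induces an inner automorphism of $\pi$.
If $X$ is prime, then $h$ is isotopic to the identity.
In general, $h$ is isotopic to a product of twists $\tau_{Y}$ with $Y$ thick.
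\end{lem}
\begin{proof}
This is essentially contained in \cite{McC90, HW10}; we give the argument because we allow boundary.
Let $H$ be a lift of $h$ commuting with $\pi$.
On a component $e$ of $\partial U$, it agrees with a deck transformation $a$ that centralizes $\pi_{e}$.
Suppose that $ae \neq e$.
For loops $\gamma, \delta$ in the closed surface $e/\pi_{e}$, the cycles $\gamma - a\gamma$ and $\delta - a\delta$ bound in $U/\pi_{e}$.
Their intersection number in the boundary is $2 \gamma \cdot \delta$, which can be non-zero.
This is impossible.
So $H$ preserves $e$, and $a$ is central in $\pi_{e}$.
In particular $a = 1$ unless $e$ covers a torus.

If $X$ is aspherical, it follows that $h$ is homotopic to the identity as a map of the pair $(X, \partial X)$, and hence isotopic to it \cite{Wal68, Sco85, BO91, GMT03}.
If $X$ is spherical, its mapping class group is trivial \cite{Bon83, McC02}.

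Suppose that $X$ is not prime.
Since $H$ fixes the ends and the boundary components of $U$, it acts trivially on $\pi_{2}(X) \cong H^{1}_{c}(U, \partial U)$.
Homotopic sphere systems are isotopic \cite{Lau74}, so we may assume that $h$ preserves each member of a prime splitting and is the identity outside them.
An inner automorphism preserving two free factors is trivial, so $h$ induces the identity on each $\pi_{1}(Y)$.
By the prime case, $h$ is isotopic to the identity on $Y$.
The track of the puncture is central in $\pi_{1}(Y)$, and so it can be cancelled by circle actions on $Y$.
Thus $h$ is isotopic to $1$ or $\tau_{Y}$ on each $Y^{\circ}$, and (P3) completes the proof.
\end{proof}

\subsection{Spherical summands}

Linking numbers are defined in $U$, and they agree with those computed in any embedding $U \subset S^{3}$.

\begin{lem}
\label{lem:involution}
Let $X \in \cR$, and let $g \in \pi$ have order two.
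\begin{enumerate}
\item Two disjoint $g$-invariant knots in $U$ have odd linking number.
If a knot $K$ is disjoint from $gK$, then $K$ and $gK$ have even linking number.
\item Let $\omega$ be a diffeomorphism of $U$, and let $e \subset U$ be a torus.
If $g$ preserves $e$, $\omega e$, and their sides, then $\omega|_{e}$ is isotopic to a diffeomorphism $e \to \omega e$ commuting with $g$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:embed} we may assume that $U \subset S^{3}$ and that $g$ is the antipodal map.
The first claim of (1) holds because the linking form of $\RP$ takes the value $1/2$.
In the second, $K$ projects to a null-homotopic knot, and a crossing change of this knot alters the linking number by $0$ or $\pm 2$.

For (2), the self-linking form on $H_{1}(e)$ is $(a,b) \mapsto \pm ab$ in a suitable basis.
So the classes with odd self-linking form a single residue class modulo two.
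By (1), the lattice $H_{1}(e/g)$ is generated by $H_{1}(e)$ and one half of such a class.
This description is preserved by $\omega$.
Hence $\omega|_{e}$ is isotopic to a lift of a diffeomorphism $e/g \to \omega e/g$.
\end{proof}

Let $X$ be $S^{3}/O^{*}$ or $S^{3}/I^{*}$.
Orient it so that $\pi$ acts on the unit quaternions by left multiplication.
An action of $\pi$ on an oriented 3-sphere is \emph{standard} if a diffeomorphism conjugates it, element by element, to this action.

\begin{lem}
\label{lem:polyhedral}
\begin{enumerate}
\item If two standard actions on $S^{3}$ generate a finite group, then they differ by an inner automorphism of $\pi$.
\item Given two standard actions, each preserving a Seifert fibration with directed fibers, there is an equivariant diffeomorphism that preserves the directed fibers.
\end{enumerate}
\end{lem}
\begin{proof}
Every self-diffeomorphism of $X$, with no orientation condition, is isotopic to the identity \cite{McC02}.
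In (1), the finite group can be taken to be orthogonal \cite{DL09}.
Both quotients are then isometric to $X$, so each action is conjugate in $\mathrm{SO}(4)$ to the left action.
The two actions therefore consist of left multiplications and are conjugate in the group $S^{3}$.
Now $O^{*}$ and $I^{*}$ are maximal finite subgroups of $S^{3}$ and are their own normalizers.
This proves (1).

The Seifert fibration of $X$ is unique up to diffeomorphism, and right multiplication by $\mathbf{j}$ reverses its fibers.
So the directed fibration is unique up to isotopy, which gives (2).
\end{proof}

\subsection{JSJ decomposition}

We cut along tori only, even when there is boundary of higher genus.

\begin{enumerate}
\item[(J1)] A compact orientable irreducible 3-manifold has a minimal family of disjoint incompressible tori that cut it into Seifert fibered and atoroidal pieces.
The family is unique up to isotopy \cite[Theorem 1.9]{Hat}.
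We call the pieces that are not Seifert fibered \emph{hyperbolic}.
\item[(J2)] A Seifert fibered manifold with non-empty boundary has a unique fibration up to isotopy, unless it is a solid torus, $T^{2} \times I$, or the twisted $I$-bundle over the Klein bottle \cite[Theorem VI.18]{Jac80}.
\item[(J3)] Let $M$ be a hyperbolic piece with non-empty boundary, and fix a conformal structure on its boundary components of genus at least two.
Then $M$ has a geometrically finite hyperbolic structure with this conformal boundary, whose cusps are exactly the boundary tori.
We regard these as Euclidean tori at infinity.
A diffeomorphism between finite covers of two such pieces that is conformal on the higher genus boundary is isotopic, relative to that boundary, to an isometry.
This combines hyperbolization, Mostow--Prasad rigidity, the Ahlfors--Bers theory, Marden's isomorphism theorem, and Waldhausen's theorem; see \cite{CM04, Mar74, Wal68}.
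\end{enumerate}

A Seifert fibered manifold with non-orientable base contains a Klein bottle.
In a manifold satisfying (K), therefore, every Seifert fibered submanifold has orientable base, and its fibers are the orbits of a circle action.

\section{Non-isotopic links with isotopic lifts}
\label{section:examples}

\begin{thm}
\label{thm:necessary}
A cover-rigid manifold belongs to $\cR$.
\end{thm}

This follows from the next three propositions.
The first is in the spirit of the examples in \cite{KMMY, Man14}.

\begin{prop}
If $X$ contains a Klein bottle, then $X$ is not cover-rigid.
\end{prop}
\begin{proof}
Write the Klein bottle as a union of two M\"obius bands.
Let $L_{0}$ consist of their two cores, and let $L_{1}$ be their common boundary.
The Klein bottle is one-sided, so $X$ has a double cover in which its preimage is a torus.
Each $L_{i}$ lifts to two parallel essential curves on this torus, and all four curves are disjoint.
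So the lifts are isotopic, although $L_{0}$ and $L_{1}$ have different numbers of components.
\end{proof}

\begin{prop}
If $X$ satisfies \textup{(K)} but not \textup{(S)}, then $X$ is not cover-rigid.
\end{prop}
\begin{proof}
Some Seifert fibered piece $M$ has multiplicities satisfying
\[
\sum_{i \in A} \frac{1}{p_{i}} = r + \sum_{i \in B} \frac{1}{p_{i}},
\]
where $A$ and $B$ are disjoint, $A \neq \emptyset$, and $r \geq 0$ is an integer.
Let $L_{0}$ consist of the singular fibers indexed by $A$.
Let $L_{1}$ consist of those indexed by $B$ together with $r$ regular fibers.

Let $\gamma_{i}$ and $t$ be the classes of the singular and regular fibers.
The orbifold group $\pi_{1}(M)/\langle t \rangle$ is infinite and has no non-trivial finite normal subgroup.
Hence $\gamma_{i}^{a}$ is not central in $\pi_{1}(M)$ for $0 < a < p_{i}$.
By residual finiteness this remains true in some finite quotient of $\pi$, and there $\gamma_{i}^{a}$ is not a power of $t$.
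In the corresponding cover, each component over $M$ is a circle bundle over a connected surface.
If this surface covers the base of $M$ with degree $n$, then each link lifts to $n \sum_{i \in A} 1/p_{i}$ fibers of the bundle.
So the lifts are isotopic.

Take $i \in A$.
The element $\gamma_{i}$ is not peripheral in $M$, so any element of $\pi$ conjugating it into $\pi_{1}(M)$ lies in $\pi_{1}(M)$.
The orbifold group then shows that $\gamma_{i}$ is conjugate neither to $t^{\pm 1}$ nor to $\gamma_{j}^{\pm 1}$ for $j \neq i$.
Hence $L_{0}$ and $L_{1}$ are not isotopic.
\end{proof}

\begin{prop}
Suppose that $X$ satisfies \textup{(K)} but not \textup{(F)}, and that $X$ is neither $S^{3}/O^{*}$ nor $S^{3}/I^{*}$.
Then $X$ is not cover-rigid.
\end{prop}
\begin{proof}
Write $X = Y \# Z$ with $Y = S^{3}/\Gamma$ and $|\Gamma| > 2$.
Let $\widetilde{X}$ be the cover obtained by summing $|\Gamma|$ copies of $Z$ to $S^{3}$.
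Prism manifolds contain Klein bottles.
So the list of spherical space forms shows that either $H_{1}(Y)$ has an element of order greater than two, or $\Gamma$ is $O^{*}$ or $I^{*}$.

\smallbreak
\emph{Case 1: some oriented knot $K \subset Y$ has $2[K] \neq 0$.}
The manifold $Y$ is Seifert fibered over $S^{2}$.
Reflecting the base in a circle through the cone points and reversing the fibers gives a diffeomorphism $\phi$ acting as $-1$ on $H_{1}(Y)$.
There are infinitely many non-invertible prime knots \cite{Tro63}.
After tying a suitable one into $K$, we may assume that the components of the preimage of $K$ in $S^{3}$ are non-invertible.

The preimages of $K$ and $\phi(K)$ are isotopic in $S^{3}$ as oriented links, and hence also in $\widetilde{X}$.
Any isotopy from $K$ to $\phi(K)$ in $X$ lifts to $U \subset S^{3}$, so it must respect the orientations.
This would give $[K] = -[K]$.

\smallbreak
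\emph{Case 2: $\Gamma$ is $O^{*}$ or $I^{*}$, and $Z \neq S^{3}$.}
Let $C = \{ e^{\mathbf{i} \theta} \}$.
We may assume that $\Gamma \cap C$ is generated by $g = e^{2 \pi \mathbf{i}/n}$ with $n \geq 3$.
Let $K_{0} \subset Y$ be the oriented image of $C$, and let the \emph{ring} $R$ be a thin solid torus around a small meridian of $K_{0}$.
Apply to $K_{0}$ a half turn, supported in a small ball, that maps $R$ to itself and reverses its core.
Then reverse the orientation of the resulting knot, and call it $K_{1}$.
Thus $K_{1}$ passes through the ring in the same direction as $K_{0}$, but it represents $g^{-1}$.
Tie the same oriented non-invertible prime knot into $K_{0}$ and $K_{1}$.

Attach $Z$ at a ball in $R$.
Choose a prime summand $Z_{1}$ of $Z$ and an element $1 \neq z \in \pi_{1}(Z_{1})$.
Let $J \subset R \# Z$ be the connected sum of the core of $R$ with a knot in $Z_{1}$ representing $z$.
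Put $L_{i} = K_{i} \cup J$.

Apart from the local knots, the preimage of $K_{i} \cup R$ in $S^{3}$ is isotopic to a union of coherently oriented Hopf circles, each carrying $n$ positively linked rings.
The same rings share a circle for $i = 0$ and $i = 1$.
Right multiplication by $\mathbf{j}$ reverses the Hopf fibration, Hopf circles can be permuted freely, and so can the rings on one circle.
Hence there is a diffeomorphism $\psi$ of $S^{3}$ that is the identity on every ring and takes the preimage of $K_{0}$ to that of $K_{1}$.
Extend $\psi$ by the identity to $\widetilde{X}$.
By Cerf's theorem it is isotopic to a product of twists about the summing spheres.
By (P4), these are isotopic to twists along the boundaries of the rings, which preserve the links.
So $L_{0}$ and $L_{1}$ are cover-isotopic.

Let $\widehat{J} \subset U$ be a lift of $J$ with stabilizer in $\pi_{1}(Z_{1})$.
Lemma~\ref{lem:embed}, applied to $Z_{1}$, shows that its meridian is non-trivial in $H_{1}(U \setminus \widehat{J})$.
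So the lifts of $K_{i}$ that are non-trivial in this group are exactly those passing through a ring visited by $\widehat{J}$.
The deck transformation that advances such a lift by one period has the form $a g a^{-1}$ for $i = 0$, and $a g^{-1} a^{-1}$ for $i = 1$, with $a \in \pi_{1}(Z_{1})$.

An isotopy from $L_{0}$ to $L_{1}$ would take $K_{0}$ to $K_{1}$, respecting orientations as in Case 1, and it would lift to a $\pi$-equivariant isotopy of $U$.
Then $g = a g^{-1} a^{-1}$ for some $a \in \pi_{1}(Z_{1})$.
This is impossible in $\Gamma * \pi_{1}(Z)$.
\end{proof}

\section{JSJ decomposition of link complements}
\label{section:jsj}

From here through Section~\ref{subsection:twist}, we assume that $X \in \cR$ and that $L_{0}$, $L_{1}$ are non-empty cover-isotopic links with irreducible exteriors $E_{0}$, $E_{1}$.

If $E_{0}$ is a solid torus or $T^{2} \times I$, then $E_{1}$ is the same manifold.
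The links are then cores of the solid torus $X$, or consist of one or both cores of a genus one Heegaard splitting of $X = S^{3}$ or $\RP$.
Such links are isotopic \cite{Bon83}, so we exclude this case.
Then no JSJ piece of $E_{i}$ is an exception in (J2).
Consequently the JSJ decomposition of a finite cover of $E_{i}$ is the preimage of that of $E_{i}$; compare \cite[Section 2]{KMMY}.
We fix a conformal structure on the higher genus part of $\partial X$ and use it in (J3).

\subsection{Filling a JSJ piece}

Let $M$ be a JSJ piece of $E_{i}$.
Let $T \not\subset \partial X$ be a boundary torus of $M$ that is compressible in $X$, and let $A_{T}$ be the side of $T$ not containing $M$.
We call $T$ \emph{filled} if it compresses in $A_{T}$, and \emph{inward} otherwise.
These notions depend on $M$.
If $T$ is filled, then $A_{T} = V \# Z$ by (P4), and the meridian of $V$ is the only slope that dies in $A_{T}$.
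Let $S$ be the manifold obtained from $M$ by attaching $V$ along each filled torus.
Let $\Gamma$ be the image of $\pi_{1}(M)$ in $\pi$.

\begin{lem}
\label{lem:filling}
The manifold $S$ lies in a connected summand $X'$ of $X$, and the following hold.
\begin{enumerate}
\item Each inward torus bounds a solid torus summand of $S$.
Every other prime summand of $S$ is a prime summand of $X$, or a submanifold of one cut out by incompressible tori, compatibly with the orientations and the maps to $\pi$.
\item The group $\Gamma$ is the free product of the images of the groups of the prime summands of $S$.
At most one of these images is finite and non-trivial.
\item A Seifert fibered prime summand of $S$ with non-cyclic group has independent multiplicities.
\end{enumerate}
\end{lem}
\begin{proof}
Replacing $A_{T}$ by $V$ for every filled torus gives $X'$.
Let $T_{1}, \dots, T_{k}$ be the inward tori that compress in $S$.
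Then
\[
S = S' \# V_{1} \# \dots \# V_{k}, \qquad
X' = X'' \# (V_{1} \cup A_{T_{1}}) \# \dots \# (V_{k} \cup A_{T_{k}}),
\]
where $V_{j}$ is a solid torus bounded by $T_{j}$ and $S' \subset X''$.
The frontier of $S'$ is incompressible on both sides.
So it is $\pi_{1}$-injective in $X''$, and hence in $X$.
In particular it contains no inward torus.
Gluing irreducible manifolds along incompressible tori gives an irreducible manifold, and (1) follows.

The images of $\pi_{1}(S')$ and of the $\pi_{1}(V_{j})$ lie in distinct free factors of $\pi$, and $\pi_{1}(S')$ injects.
Since $X$ has at most one spherical summand, (2) follows.

For (3), the spherical cases have multiplicities $(2,3,4)$ and $(2,3,5)$.
An aspherical summand with at least two singular fibers has a unique fibration up to isomorphism, as it contains no Klein bottle.
By (1) and the enclosing property of the JSJ decomposition, it is isotopic to a union of fibers in a Seifert fibered JSJ piece of a summand of $X$.
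So (S) applies.
\end{proof}

\begin{lem}
\label{lem:seifert-type}
Let $M$ be Seifert fibered, with regular fiber $t \in \Gamma$, and suppose that $\Gamma$ is not cyclic.
Then either $t = 1$ and $\Gamma$ is a free product of cyclic groups, or $t \neq 1$, the fibration extends over $S$, $S$ is prime, and $\Gamma = \pi_{1}(S)$.
\end{lem}
\begin{proof}
If the meridian of some filled torus is the fiber, then $\pi_{1}(S)$ is the group of a 2-orbifold with boundary, which is a free product of cyclic groups.
Otherwise $S$ is Seifert fibered.
It is irreducible, since it contains no Klein bottle, and it is not a solid torus.
In both cases apply Lemma~\ref{lem:filling}.
\end{proof}

\subsection{The JSJ tree in the universal cover}

Let $\Lambda_{i} \subset U$ be the preimage of $L_{i}$.
A \emph{wall} of $\Lambda_{i}$ is a component of the preimage of a JSJ torus of $E_{i}$, or of the boundary of a tubular neighborhood of $L_{i}$.
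The walls cut $U$ into \emph{chambers}.
The chambers containing components of $\Lambda_{i}$ are called \emph{tubes}.
Since $U$ is simply connected, the dual graph $\cG_{i}$ is a tree.
The group $\pi$ acts on it without inversions, and the tubes are leaves.
A wall of a chamber is \emph{filled} or \emph{inward} if the torus that it covers is.

Given a subtree, a \emph{branch} is the closure of a component of the complement in $U$ of its chambers.

\begin{dfn}
Let $\cC \subset \cG_{0}$ be a non-empty $\pi$-invariant subtree containing all the chambers that meet $\partial U$.
Let $F$ be a diffeomorphism of $U$ that is the identity on $\partial U$ and carries $\Lambda_{0}$ and its walls onto $\Lambda_{1}$ and its walls.
The pair $(\cC, F)$ is \emph{adapted} if
\begin{itemize}
\item the induced map of trees $\cC \to \cG_{1}$ is $\pi$-equivariant, and
\item for each chamber $W$ of $\cC$, the map $F$ commutes with a finite index subgroup of $\pi_{W}$ on the union of $W$ and the branches attached to it.
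\end{itemize}
The edges of $\cC$, their images under $F$, and the components of $\partial U$ are called \emph{anchored}.
\end{dfn}

Choose a torsion-free normal subgroup $N \subset \pi$ of finite index such that the links become isotopic in $U/N$.

\begin{lem}
\label{lem:core}
There is an adapted pair $(\cC, F)$ such that $F$ is isotopic to the identity through diffeomorphisms commuting with $N$, and $\cC$ contains no tube.
If $\pi$ is finite, then $\cC$ can be taken to be a single vertex.
\end{lem}
\begin{proof}
Take an ambient isotopy in $U/N$ supported in the interior.
By (J1) we may continue it until it matches the JSJ tori.
Let $F$ be the end of the lifted isotopy.
For $g \in \pi$, the map $c = F^{-1} g F g^{-1}$ acts on $\cG_{0}$, commutes with $N$, and is the identity on $\partial U$.
We need a subtree that all these maps fix pointwise.

If $\partial X \neq \emptyset$, take the convex hull of the chambers meeting $\partial U$.
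If $\pi$ is finite, take a central vertex of the finite tree $\cG_{0}$ that is not a tube.
Both this vertex and its image are fixed by $\pi$.

Now let $X$ be closed with $\pi$ infinite.
Then $N$ is not a quotient of $\bbZ^{2}$, so it fixes no edge.
If $N$ fixes a vertex, this vertex is unique, and we take it for $\cC$.
Otherwise let $\cC$ be the union of the axes of the elements of $N$.
The map $c$ translates along each axis and fixes its two ends.
If $\cC$ is not a line, then $c$ fixes the median of three ends, and so it fixes $\cC$ pointwise.

If $\cC$ is a line and $\pi$ acts on $\cC$ and $F\cC$ by translations, then the two actions correspond, since they do so on $N$.
Suppose instead that some element acts as a reflection.
Then a torus $T$ separates $X$ into two sides whose groups, mapped to $\pi$, contain the image of $\pi_{1}(T)$ with index two.
If $T$ is incompressible, the sides are twisted $I$-bundles over the Klein bottle.
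If $T$ is compressible, the image of $\pi_{1}(T)$ is a free factor of one of these groups by (P4).
It is then trivial, and $X = \RP \# \RP$.
Both cases contradict (K).
\end{proof}

\begin{lem}
\label{lem:branch}
Let $(\cC, F)$ be adapted, and let $W$ be a chamber of $\cC$ that is not a tube.
\begin{enumerate}
\item If a branch is attached to $W$ along the wall $e$, then its stabilizer is $\pi_{e}$, which is cyclic.
If $e$ is inward, then $|\pi_{e}| \leq 2$.
\item The map $F$ matches the filled walls of $W$ and their meridians with those of $FW$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Distinct translates of the branch are disjoint.
So the branch covers a compact manifold $A$ with deck group $\pi_{e}$, and $\partial A$ is a single torus $T$.
If $T$ were $\pi_{1}$-injective in $X$, then $\pi_{1}(A)$ would retract to $\pi_{1}(T)$, whereas $H_{1}(T) \to H_{1}(A)$ has a kernel.
Hence $T$ is compressible and $\pi_{e}$ is cyclic.
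If $T$ is inward, then the summand $V \cup A$ in the proof of Lemma~\ref{lem:filling} is closed and has group $\pi_{e}$.
It is therefore $S^{3}$ or $\RP$.

(2) Let $e$ cover a compressible torus $T$.
Then $T$ is filled exactly when $e$ is not $\pi_{1}$-injective in the adjacent component of the preimage of $A_{T}$, and the meridian generates the kernel.
This component is either a branch or, if $e$ is anchored, a component of $U$ cut along the orbit $\pi e$.
In the latter case $F(\pi e) = \pi F e$.
So in both cases $F$ carries it to the corresponding component for $Fe$.
\end{proof}

Let $e$ be a wall or a component of $\partial U$.
Two diffeomorphisms from $e$ onto the same surface are \emph{similar}, written $\sim$, if they are isotopic through diffeomorphisms commuting with some finite index subgroup $\Delta \subset \pi_{e}$.
If $e$ covers a torus, this just means that both commute with some $\Delta$ and induce the same map on $H_{1}(e/\Delta)$.
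In that case, similar $\pi_{e}$-equivariant maps are isotopic through $\pi_{e}$-equivariant maps, because an isotopy between the quotient maps can be altered by a loop of translations.

An anchored surface $e$ is \emph{good} if $F|_{e}$ is similar to a $\pi_{e}$-equivariant diffeomorphism.
The components of $\partial U$ are good.
By Lemma~\ref{lem:branch}, an inward wall with $|\pi_{e}| > 2$ is anchored.
Here and below, orders greater than two may be infinite.

\section{Cover-isotopy of links}
\label{section:isotopy}

\begin{thm}
\label{thm:sufficient}
Every manifold in $\cR$ is cover-rigid.
\end{thm}

We first replace $F$ by a $\pi$-equivariant diffeomorphism, one chamber at a time.

\begin{prop}
\label{prop:chamber}
Let $(\cC, F)$ be adapted, and let $W_{0}$ be a chamber of $\cC$ that is not a tube.
Put $W_{1} = FW_{0}$ and $\Gamma = \pi_{W_{0}} = \pi_{W_{1}}$.
Suppose that every inward wall $e$ of $W_{0}$ with $|\pi_{e}| > 2$ is good.
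If $\Gamma$ is finite and non-cyclic, suppose also that $\cC$ is a single vertex.
Then there is a $\Gamma$-equivariant diffeomorphism $H \colon W_{0} \to W_{1}$ with the following properties.
\begin{enumerate}[(a)]
\item On each anchored boundary component, $H \sim F$.
If the component does not cover a torus, then $H = F$ on it.
\item Across every other boundary component $e$, the map $H$ extends to a diffeomorphism of branches that respects links and walls and commutes with a finite index subgroup of $\pi_{e}$.
\end{enumerate}
\end{prop}

For the proof, put $M_{i} = W_{i}/\Gamma$, and let $S_{i}$ be its filling.
Let $\widehat{W}_{i} \supset W_{i}$ be the cover of $S_{i}$ with deck group $\Gamma$.
It lies in the universal cover of a summand of $X$, so all its spheres separate.
Let $\Gamma' \subset \Gamma$ be a normal subgroup of finite index commuting with $F$.
By Lemma~\ref{lem:filling} and the hypothesis, we have the following.
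\begin{enumerate}
\item[($*$)] If the group of a solid torus summand of $S_{0}$ has image of order greater than two, then this image is the stabilizer of a good boundary component of $W_{0}$.
\end{enumerate}
If $\Gamma$ is trivial, we take $H = F$.
So we assume that it is not.

\subsection{Hyperbolic pieces}

\begin{lem}
\label{lem:hyperbolic}
Proposition~\ref{prop:chamber} holds if $M_{0}$ is hyperbolic.
Unless $\Gamma$ is $O^{*}$ or $I^{*}$, the map $H$ can be taken to be $\Gamma'$-equivariantly isotopic to $F|_{W_{0}}$.
\end{lem}
\begin{proof}
By (J3), $F|_{W_{0}}$ is $\Gamma'$-equivariantly isotopic to an isometry $\iota$.
For $g \in \Gamma$, put $g^{*} = \iota^{-1} g \iota$ and $c_{g} = g^{*} g^{-1}$.
The isometries $c_{g}$ commute with $\Gamma'$ and satisfy
\begin{equation}
\label{eq:cocycle}
c_{gh} = c_{g} \, g c_{h} g^{-1}.
\end{equation}
If all $c_{g}$ are trivial, then $H = \iota$ has the required properties.
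This is the case if $M_{0}$ has boundary of higher genus, since $c_{g}$ is then the identity on the conformal boundary.
So assume that $M_{0}$ has finite volume.

Let $\Omega$ be the group generated by all $g$ and $g^{*}$, and let $Z$ be the subgroup generated by the $c_{g}$.
By \eqref{eq:cocycle}, $Z$ is normal in $\Omega$.
The quotient $\Omega/\Gamma'$ is a group of isometries of $W_{0}/\Gamma'$, so it is finite.
Hence $Z \cap \Gamma'$ has finite index in $Z$, and it is central in both $Z$ and $\Gamma'$.

By Lemma~\ref{lem:branch}(2), the action of $\Omega$ extends to $\widehat{W}_{0}$.
Both $\Gamma$ and $\Gamma^{*}$ act freely, with quotients $S_{0}$ and $S_{1}$.
The equivariant sphere theorem \cite{MY80}, applied to $\widehat{W}_{0}/\Gamma'$, gives an $\Omega$-invariant family of disjoint spheres cutting $\widehat{W}_{0}$ into punctured irreducible manifolds, which we call \emph{parts}.
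After doubling the spheres, $\Omega$ acts on the dual tree without inversions.
A non-trivial element of $\Gamma$ preserves none of the spheres, so it preserves at most one part.
For a part $P$, let $\widehat{P}$ be the result of capping off its spheres equivariantly.
The manifolds $\widehat{P}/\Gamma_{P}$ other than $S^{3}$ are the prime summands of $S_{0}$, and the groups $\Gamma_{P}$ generate $\Gamma$.

\smallbreak
\emph{Case 1: some summand $Y = \widehat{P}/\Gamma_{P}$ is thick.}
Suppose that $z \in Z$ has prime order.
It commutes with $\Gamma' \cap \Gamma_{P}$, so it preserves $P$ and acts on the contractible manifold $\widehat{P}$.
By Smith theory its fixed set is an interval.
The group $\Gamma' \cap \Gamma_{P}$ acts freely and properly on this interval, so it is cyclic.
This contradicts thickness.
Thus $Z$ is torsion-free.
Since its center has finite index, $Z$ is abelian by Schur's theorem.

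We claim that the center of $\Gamma'$ is central in $\Gamma$.
If this center is non-trivial, then $\Gamma$ is not a proper free product, so $\Gamma = \pi_{1}(Y)$, and $Y$ is Seifert fibered.
If the base is hyperbolic, the center of $\Gamma'$ lies in the fiber subgroup, which is central.
If the base is Euclidean, it has no cone points, because none of
\[
(2,2), \quad (2,2,2,2), \quad (3,3,3), \quad (2,4,4), \quad (2,3,6)
\]
is independent.
Then $\Gamma$ is torsion-free nilpotent, and the claim follows from the uniqueness of roots.

Therefore $\Gamma$ centralizes $Z \cap \Gamma'$, and hence all of $Z$.
By \eqref{eq:cocycle}, $g \mapsto c_{g}$ is a homomorphism from the finite group $\Gamma/\Gamma'$ to a torsion-free group.
So it is trivial.

\smallbreak
\emph{Case 2: every summand is a solid torus or is spherical.}
We start with an observation.
Let $e$ be a boundary component such that $F|_{e}$ is similar to a map commuting with a finite index subgroup $\Delta \subset \pi_{e}$.
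This map can be taken to be affine, and then it differs from $\iota|_{e}$ by a translation.
Since $\Delta$ acts by translations, $\iota|_{e}$ commutes with $\Delta$.
So for $g \in \Delta$ the isometry $c_{g}$ is the identity on a cusp, and $c_{g} = 1$.

By \eqref{eq:cocycle} it suffices to consider each non-trivial group $\Gamma_{P}$.
If the summand is a solid torus and $|\Gamma_{P}| > 2$, then ($*$) and the observation give $c_{g} = 1$ on $\Gamma_{P}$.

In the remaining cases $\Gamma_{P}$ is finite.
By Lemma~\ref{lem:filling}(2), $\Gamma$ is either finite or a proper free product other than $\bbZ/2 * \bbZ/2$.
So $\Gamma'$ has finite center, and $Z$ is finite.
The finite group $Z \Gamma_{P}$ preserves some part, which must be $P$.
It contains $\Gamma_{P}^{*}$.
There are three possibilities.
\begin{itemize}
\item The summand is a solid torus, and $\Gamma_{P} = \langle g \rangle$ has order two.
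The boundary $e$ of $\widehat{P}$ is preserved by $g$ and $g^{*}$, so $g$ preserves $e$ and $Fe$.
Lemma~\ref{lem:involution}(2) and the observation give $c_{g} = 1$.
\item The summand is $\RP$.
The action of $Z \Gamma_{P}$ on $\widehat{P} = S^{3}$ can be taken to be orthogonal \cite{DL09}.
The free involutions $g$ and $g^{*}$ are then both the antipodal map.
So $c_{g}$ has finite order and fixes an open set, whence $c_{g} = 1$.
\item The summand is $X = S^{3}/O^{*}$ or $S^{3}/I^{*}$.
Both actions on $\widehat{P}$ are standard by Lemma~\ref{lem:filling}(1).
Lemma~\ref{lem:polyhedral}(1) gives $a \in \Gamma$ with $g^{*} = a g a^{-1}$ for all $g$, first on $P$ and hence everywhere.
Then $H = \iota a$ is equivariant.
There are no anchored surfaces, and $Fa$ provides the extensions in (b). \qedhere
\end{itemize}
\end{proof}

\subsection{Seifert fibered pieces}

\begin{lem}
\label{lem:seifert}
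Proposition~\ref{prop:chamber} holds if $M_{0}$ is Seifert fibered.
\end{lem}
\begin{proof}
The circle action on $M_{i}$ lifts to a flow on $W_{i}$, whose time-one map is the class $t_{i} \in \Gamma$ of a regular fiber.
By (J2) we may isotope $F$, commuting with $\Gamma'$, so that it takes orbits to orbits.
We direct the flow on $W_{1}$ so that $F$ preserves directions.

Let $B_{i}$ be the orbit space of the flow, with each compact boundary circle collapsed to a point.
It is an oriented surface on which $\Gamma/\langle t_{i} \rangle$ acts faithfully, properly, and cocompactly.
The projection $W_{i} \to B_{i}$ is surjective on fundamental groups, and it extends over $U$ because each wall goes to a point or a line.
So $B_{i}$ is simply connected.

A point of $B_{i}$ is \emph{special} if it is a collapsed boundary component or an orbit with no trivially fibered neighborhood.
It is \emph{anchored} if it is a collapsed anchored surface.
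A \emph{word} is a composition of the maps $F \colon W_{0} \to W_{1}$, $F^{-1} \colon W_{1} \to W_{0}$, and $g \colon W_{i} \to W_{i}$ with $g \in \Gamma$, regarded as a diffeomorphism of $U$.
Two special points that are not anchored have the same \emph{type} if a word takes one to the other.

\smallbreak
\emph{Step 1. We show the following.}
\begin{itemize}
\item $t_{0} = t_{1}$. We denote this element by $t$ and put $\overline{\Gamma} = \Gamma/\langle t \rangle$.
\item The orders of the non-anchored cone points of $B_{i}/\overline{\Gamma}$ are independent.
\item There is an orientation-preserving $\overline{\Gamma}$-equivariant homeomorphism $b \colon B_{0} \to B_{1}$ that sends each boundary line, and each anchored point with non-trivial stabilizer, to its image under $F$.
\end{itemize}

(i) \emph{$\Gamma$ is cyclic of order greater than two.}
By Lemma~\ref{lem:filling} and ($*$), $\Gamma$ stabilizes a good boundary component $e_{0}$.
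An equivariant map similar to $F|_{e_{0}}$ descends to a map of tori taking the directed fiber to the directed fiber.
So $t_{0} = t_{1}$.
If $\overline{\Gamma}$ is infinite, there are no cone points.
If $\overline{\Gamma}$ is finite, then the $B_{i}$ are spheres.
The same equivariant map shows that $\overline{\Gamma}$ rotates them through equal angles about the points $e_{0}$ and $Fe_{0}$.
This gives $b$, and there is at most one other cone point.

(ii) \emph{$\Gamma$ has order two.}
Let $\ell$ be the linking number of two regular orbits, which is the same for $W_{0}$ and $W_{1}$.
By Lemma~\ref{lem:involution}(1), $\ell$ is odd if $t_{i} \neq 1$ and even if $t_{i} = 1$.
So $t_{0} = t_{1}$.
If $t \neq 1$, then $\overline{\Gamma}$ is trivial and we take $b = F$.

Suppose that $t = 1$.
Embed $U$ in $S^{3}$, and replace each component of the complement of $W_{i}$ by a solid torus whose meridian is the slope that is null-homologous in that component.
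This slope is determined by linking numbers in $U$.
The result is a homology sphere with a circle action.
The multiplicities of its orbits, counted as $0$ for a fixed circle, are pairwise coprime and have product $|\ell|$ \cite[Sections 7 and 10]{EN85}.
So exactly one point $x_{i} \in B_{i}$ has even multiplicity.
It is fixed by $\Gamma$, and $Fx_{0} = x_{1}$.
For the rest of the proof we count $x_{i}$ as an anchored point.
Now $b$ exists as in (i), and there is only one other cone point.

(iii) \emph{$\Gamma$ is finite and non-cyclic.}
By Lemmas \ref{lem:filling} and \ref{lem:seifert-type}, $\widehat{W}_{i}$ is a fibered 3-sphere with a standard action.
Lemma~\ref{lem:polyhedral}(2) gives an equivariant diffeomorphism $\widehat{W}_{0} \to \widehat{W}_{1}$ preserving the directed fibers.
So $t_{0} = t_{1}$, and we let $b$ be the induced map.
There are no anchored points, and independence is Lemma~\ref{lem:filling}(3).

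(iv) \emph{$\Gamma$ is infinite and non-cyclic.}
The two alternatives in Lemma~\ref{lem:seifert-type} are distinguished by the center of $\Gamma$, so the same one holds for $i = 0$ and $i = 1$.
In the first, $t_{0} = t_{1} = 1$, and there is at most one cone point by Lemma~\ref{lem:filling}(2).
In the second, the central elements $t_{0}$ and $t_{1}$ have infinite order and a common positive power.
The groups $\Gamma/\langle t_{i} \rangle$ have no non-trivial finite normal subgroup, so $t_{0} = t_{1}$.
The orbifold $B_{i}/\overline{\Gamma}$ is the base of $S_{i}$, and independence is Lemma~\ref{lem:filling}(3).

It remains to find $b$ when $\overline{\Gamma}$ is infinite.
By the above, $\overline{\Gamma}$ is not $\bbZ/2 * \bbZ/2$.
If it is $\bbZ$, then the $B_{i}$ are strips and $b$ clearly exists.
Otherwise a boundary line is determined by the commensurability class of its stabilizer, so $F$ is equivariant on the set of boundary lines.
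The identity of $\overline{\Gamma}$ thus respects the peripheral structures, and it is induced by a homeomorphism of orbifolds \cite{ZVC80}.
Let $b$ be the equivariant lift.
On a finite surface cover, $b$ and $F$ are homotopic as maps of pairs, so $b$ preserves orientation.
A non-trivial element of finite order has a unique fixed point in $B_{i}$, so $b$ and $F$ agree at the anchored points with non-trivial stabilizer.

\smallbreak
\emph{Step 2. We make $b$ preserve types and agree with $F$ at all anchored points.}
Identify the non-anchored cone points of the two orbifolds by $b$, and call their orders $p_{1}, \dots, p_{k}$.
Fix a type.
Suppose that in $B_{i}/\overline{\Gamma}$ it occurs at $r_{i}$ non-singular points and at the cone points indexed by $A_{i}$.
Let $\overline{\Gamma}{}'$ be the image of $\Gamma'$ in $\overline{\Gamma}$.
Count the $\overline{\Gamma}{}'$-orbits of points of this type in $B_{i}$, weighting each by the reciprocal of the order of its stabilizer.
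The total is
\[
[\overline{\Gamma} : \overline{\Gamma}{}'] \Bigl( r_{i} + \sum_{j \in A_{i}} \frac{1}{p_{j}} \Bigr).
\]
It does not depend on $i$, because $F$ preserves types and commutes with $\Gamma'$.
Independence gives $A_{0} = A_{1}$ and $r_{0} = r_{1}$.
So $b$ already behaves as required at the points with non-trivial stabilizer.
An equivariant isotopy moving finitely many free orbits corrects it at the other points.

\smallbreak
\emph{Step 3. We lift $b$.}
Remove fibered neighborhoods of the singular fibers from $M_{i}$, obtaining a trivial circle bundle $M_{i}^{\circ} \to \Sigma_{i}$ with preimage $W_{i}^{\circ} \subset W_{i}$.
By Step 2, we may assume that $b$ induces a diffeomorphism $\Sigma_{0} \to \Sigma_{1}$.

For each boundary component $e$ of $W_{0}^{\circ}$, choose a diffeomorphism $\omega_{e}$ of $U$ that takes $W_{0}$ to $W_{1}$, preserves directed orbits, and takes $e$ to the component prescribed by $b$.
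Over an anchored point or a boundary line, take $F$.
Over any other special point, take a word.
Over a non-special point, take $F$ followed by an isotopy that moves regular orbits and commutes with the flow on $W_{1}$.
In each case $\omega_{e}|_{e}$ commutes with a finite index subgroup of $\pi_{e}$, since $t$ is central in $\Gamma$ and $\pi_{e}/\langle t \rangle$ is finite when $e$ lies over a point.

Call a torus \emph{loose} if it bounds a neighborhood of a link component whose meridian is the fiber.
It suffices to find an equivariant bundle map $H \colon W_{0}^{\circ} \to W_{1}^{\circ}$ over $b$ such that
\begin{equation}
\label{eq:goal}
H|_{e} \sim \omega_{e}|_{e} \quad \text{whenever $e$ does not cover a loose torus.}
\end{equation}
Indeed, $H$ then preserves the meridians of the removed solid tori and of any loose torus, so it extends equivariantly over these.
The maps $\omega_{e}$ give the rest of (a) and (b).

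In case (iii), lift the isotopy of Step 2 and restrict the resulting map $\widehat{W}_{0} \to \widehat{W}_{1}$.
On each $e$, both this map and $\omega_{e}$ preserve the meridian and the directed fiber, so \eqref{eq:goal} holds.

In the other cases, start with any bundle map $h \colon M_{0}^{\circ} \to M_{1}^{\circ}$ over $b$.
The two resulting homomorphisms $\pi_{1}(M_{0}^{\circ}) \to \Gamma$ differ by a homomorphism $\pi_{1}(\Sigma_{0}) \to \langle t \rangle$.
Since $\pi_{1}(\Sigma_{0})$ is free, this lifts to a class in $H^{1}(\Sigma_{0}; \bbZ) = [\Sigma_{0}, S^{1}]$.
After twisting $h$ along the fibers by this class, $h$ lifts to an equivariant map $H$ over $b$.

Suppose that $t$ has infinite order.
The map $\omega_{e}^{-1} H$ acts on the homology of a quotient torus of $e$ as a shear along the fiber.
It is compatible with the homomorphism to $\Gamma$, so the shear is trivial.
This proves \eqref{eq:goal}.

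Suppose that $t$ has finite order $m$.
Give each boundary torus of $M_{i}^{\circ}$ that is not loose a real \emph{reference slope}, transverse to the fiber, as follows.
\begin{itemize}
\item Around a singular fiber or a link component, take the meridian.
\item On a JSJ torus, take the fiber of the adjacent piece if that piece is Seifert fibered.
If it is hyperbolic, take the direction in its cusp perpendicular to the fiber of $M_{i}$.
\item On a component of $\partial X$, take any transverse slope, the same for $i = 0, 1$.
\end{itemize}
By (J2) and (J3), the maps $F$ and $\omega_{e}$ preserve reference slopes.
So \eqref{eq:goal} holds as soon as $h$ preserves them.

Call a boundary torus \emph{solvable} if, for some $e$ over it, $\omega_{e}|_{e}$ is similar to a $\pi_{e}$-equivariant map.
This holds if $\pi_{e} = \langle t \rangle$, for then $\omega_{e}|_{e}$ can be made to commute with the flows.
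It also holds if $e$ is good, and, by Lemma~\ref{lem:involution}(2), if $|\pi_{e}| = 2$.
We claim that at most one torus is loose or not solvable.

Note first that in a compact piece, two filled tori having the fiber as meridian would give a non-separating sphere, made of a vertical annulus and two disks.
So $M_{0}$ has at most one such torus, and so does $W_{0}$ when $\Gamma$ is finite.
If $\Gamma$ is infinite, then $t = 1$ and finite stabilizers have order at most two.
A component with infinite stabilizer lies in $\partial U$ or is inward, and is then good, or else it is filled with the fiber as meridian.
The claim follows.
If $|\Gamma| = 2$, all the tori are solvable.
Finally let $\Gamma$ be finite cyclic of larger order.
If $\overline{\Gamma}$ is trivial, all the tori are again solvable.
If not, only the second fixed point of the rotation can fail to be solvable.
A loose torus has a unique lift, so it also lies over that point.
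This proves the claim.

On a solvable torus, $h$ differs from the quotient of the equivariant map by a shear along the fiber.
The shear is a multiple of $m$, since both maps are compatible with the homomorphisms to $\Gamma$.
We are still free to twist $h$ by a class in $m H^{1}(\Sigma_{0}; \bbZ)$, and its values can be prescribed on all the boundary circles but one.
So we may arrange that $h$ preserves the reference slopes on all the tori but one, where the omitted torus is the loose one if there is such a torus.
In that case we are done.

Otherwise consider the Euler number of $M_{i}$ relative to the reference slopes.
It is the sum $\sum_{T} \rho_{T}$, where the reference slope on $T$ is spanned by the boundary of a section of $M_{i}^{\circ}$ plus $\rho_{T}$ times the fiber.
Under a finite cover it is multiplied by the ratio of the degrees on the base and on the fiber; see \cite{Sco83}.
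The covers $W_{i}/\Gamma' \to M_{i}$ have the same degrees, and $F$ identifies their total spaces together with fibers and slopes.
So the two Euler numbers agree, and $h$ preserves the last reference slope as well.
\end{proof}

\subsection{An equivariant diffeomorphism}

\begin{prop}
\label{prop:equivariant}
There is a $\pi$-equivariant diffeomorphism $H$ of $U$ that is the identity on $\partial U$ and takes $\Lambda_{0}$ to $\Lambda_{1}$.
If $\pi$ is infinite, it can be chosen with the following property.
Each hyperbolic piece of $E_{0}$ with non-cyclic image in $\pi$ is covered by a chamber $W$ such that $H$ is isotopic, through diffeomorphisms commuting with $N$, to a map that is the identity on $W$ outside a $\pi_{W}$-invariant collar of $\partial W$.
\end{prop}
\begin{proof}
Take $(\cC, F)$ from Lemma~\ref{lem:core}.
In the finite graph $\cC/\pi$, direct each inward torus towards the piece for which it is inward.
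For the piece on the other side, that torus is filled.
These edges are separating, so there is no directed cycle.
By induction along them, Proposition~\ref{prop:chamber} applies to every chamber of $\cC$: conclusion (a) for a chamber shows that all its anchored walls are good.

Lift a maximal tree of $\cC/\pi$ to $\cC$.
Use the maps from Proposition~\ref{prop:chamber}, with $\Gamma' = \Gamma \cap N$, on the chambers of this lift, and their conjugates on the other chambers of $\cC$.
All these maps send anchored surfaces where $F$ does.
On an edge of the lifted tree, the maps from the two sides are both similar to $F$.
An edge outside the maximal tree is a non-separating torus, which is incompressible in $X$ by (P4).
Its lifts are planes, on which any two equivariant maps are similar.
After equivariant isotopies in collars, the maps therefore fit together and are the identity on $\partial U$.

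Extend over the branches by (b).
We get a new map $F$ that is $\pi$-equivariant on the union of the chambers of $\cC$, and that commutes on each branch with a finite index subgroup of its stabilizer.
Let $\cC^{+}$ be obtained from $\cC$ by adding the adjacent vertices.
Then $(\cC^{+}, F)$ is adapted.
A new chamber has cyclic stabilizer and a single anchored wall, on which $F$ is equivariant.
If it is a tube, this map of walls preserves meridians and extends equivariantly.
If not, Proposition~\ref{prop:chamber} applies to it.
So we can repeat the construction without changing $F$ on the old chambers.
The process ends because $\cG_{0}/\pi$ is finite.

By Lemma~\ref{lem:branch}(1), a chamber with non-cyclic stabilizer lies in the original subtree $\cC$.
Let $W$ be such a chamber that is hyperbolic and lies in the lifted maximal tree.
By Lemma~\ref{lem:hyperbolic}, the original map $F$ is $N$-equivariantly isotopic to a map $F'$ that equals $H$ on $W$ outside a collar.
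Since $F'$ is $N$-equivariantly isotopic to the identity, $F'^{-1} H$ is the required map.
\end{proof}

If $X$ is prime, Proposition~\ref{prop:equivariant} and Lemma~\ref{lem:kernel} show that $L_{0}$ and $L_{1}$ are isotopic.

\subsection{Sphere twists}
\label{subsection:twist}

Suppose now that $X$ is not prime.
Let $h$ be the diffeomorphism of $X$ induced by $H$.
By Lemma~\ref{lem:kernel}, $h$ is isotopic to $\tau = \prod_{Y \in \mathcal{I}} \tau_{Y}$ for some set $\mathcal{I}$ of thick summands.
We represent $\tau_{Y}$ by a twist in a shell just outside $Y^{\circ}$.
Let $\widehat{\tau}$ be the lift of $\tau$ that is the identity outside the lifted shells.
It is the only equivariant lift, as $\pi$ has trivial center.
So $H$ is equivariantly isotopic to $\widehat{\tau}$.
A \emph{thick subgroup} is a conjugate of the group of a thick summand.

\begin{lem}
\label{lem:tripod}
Let $Q$ and $Q'$ be thick subgroups belonging to the summands $Y$ and $Y'$.
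Let $O$ be a connected open set in the interior of $U$ that is invariant under a non-cyclic subgroup of $Q$ and under a non-cyclic subgroup of $Q'$.
Suppose that an isotopy $\Phi_{s}$ commuting with $N$ joins $\widehat{\tau}$ to a map $\Phi_{1}$ that is the identity on $O$.
Then $Y \in \mathcal{I}$ if and only if $Y' \in \mathcal{I}$.
\end{lem}
\begin{proof}
The oriented frame bundle of $U$ has fundamental group $\bbZ/2$, so each diffeomorphism of $U$ has two lifts to its double cover.
Take the lift of $\Phi_{1}$ that is the identity over $O$, and continue it back along the isotopy to a lift $\sigma$ of $\widehat{\tau}$.
Over each component of the complement of the shells, $\sigma$ is either the identity or the deck involution, and it switches across each shell.
Let $P$ and $P'$ be the lifts of $Y^{\circ}$ and $Y'^{\circ}$ stabilized by $Q$ and $Q'$.
A path from $P$ to $P'$ crosses an even number of shells exactly when the conclusion holds.
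By symmetry, it suffices to show that $\sigma$ is the identity over $P$.

Let $j \colon U \to \widehat{Y}$ be the embedding of Lemma~\ref{lem:embed}, and lift a metric from $Y$ to $\widehat{Y}$.
In $\widehat{Y}$, each shell surrounds a ball disjoint from $P$.
Rotating these balls gives a path of embeddings from $j$ to $j \widehat{\tau}$ that is constant on $P$; only finitely many rotations affect any compact subset of $U$.
Follow this path by $j \Phi_{s}$ and restrict to $O$.
We get a loop of embeddings $u_{s} \colon O \to \widehat{Y}$ based at $j$.
The distance from $u_{s}(x)$ to $j(x)$ is uniformly bounded, because $\Phi_{s}$ commutes with $N$ and the balls of $\widehat{Y} \setminus P$ have bounded diameter.
The lift $\sigma$ is the identity over $P$ exactly when $u_{s}$ moves a frame of $O$ along a null-homotopic loop of frames.

Let $\cL$ be the space of loops $\lambda \colon S^{1} \to \operatorname{int} \widehat{Y} \cong \bbR^{3}$ with $\lambda(z) \neq \lambda(-z)$ for all $z$.
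Taking the direction of $\lambda(z) - \lambda(-z)$ gives a homotopy equivalence from $\cL$ to the space of paths in $S^{2}$ with antipodal endpoints.
Sending a frame to a small round circle therefore maps the fibration $S^{1} \to \mathrm{SO}(3) \to S^{2}$ to the fibration $\Omega S^{2} \to \cL \to S^{2}$.
The map of fibers is an isomorphism on $\pi_{1}$, and hence so is the map $\mathrm{SO}(3) \to \cL$.

Consider an embedded tripod in $O$ with endpoints $a_{1}, a_{2}, a_{3}$.
Move a pair of points in it, one point at a time, through the positions
\[
(a_{1}, a_{2}), \ (a_{1}, a_{3}), \ (a_{2}, a_{3}), \ (a_{2}, a_{1}), \ (a_{3}, a_{1}), \ (a_{3}, a_{2}), \ (a_{1}, a_{2}).
\]
This motion has the form $(\lambda(z), \lambda(-z))$ for a loop $\lambda$ running once around the tripod.
Shrinking the tripod to its center shows that the loop $s \mapsto u_{s} \lambda$ in $\cL$ is freely homotopic to the image of the loop of frames.
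We will choose the tripod so that this loop is null-homotopic.

The space $\widehat{Y}$ is contractible and has a cocompact isometry group.
So there is a constant $r$, independent of the tripod, such that the loops $s \mapsto u_{s}(x)$ can be contracted within distance $r$ of $j(x)$, continuously in the point $x$ of the tripod.
Suppose that, in $\widehat{Y}$, each endpoint is at distance more than $2r$ from the other two legs.
Then these contractions keep $\lambda(z)$ and $\lambda(-z)$ apart, so they contract the loop in $\cL$.

Such a tripod exists.
A torsion-free non-cyclic subgroup of the group of a compact 3-manifold contains $\bbZ^{2}$ or a free group of rank two \cite{AFW}.
So $O$ is invariant under such a subgroup $\langle \alpha, \beta \rangle$ of $Q$.
Map its Cayley graph equivariantly into $O$.
Take long initial segments, of equal length, of the rays $\alpha^{n}$, $\alpha^{-n}$, $\beta^{n}$, and perturb their union to an embedding.
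The required distances are large because $Q$ acts properly on $\widehat{Y}$.
\end{proof}

\begin{prop}
\label{prop:nonsplit}
Let $X \in \cR$.
Cover-isotopic links in $X$ with irreducible exteriors are isotopic.
\end{prop}
\begin{proof}
Only the case that $X$ is not prime remains.
We show that $\tau$ is isotopic to a diffeomorphism preserving $L_{0}$.
Then $L_{1} = h(L_{0})$ is isotopic to $L_{0}$.

Call a chamber $W$ of $\Lambda_{0}$ \emph{large} for a thick subgroup $Q$ if $\pi_{W} \cap Q$ is not cyclic, and either $W$ is hyperbolic or $\pi_{W} \subset Q$.
We then also call the piece below $W$ large for the corresponding summand.

If $\pi_{W} \cap Q$ is not free, then $W$ is large for $Q$.
Indeed, if $W$ is Seifert fibered, its fiber $t$ is non-trivial by Lemma~\ref{lem:seifert-type}.
The centralizer of a non-trivial element of the free factor $Q$ lies in $Q$, so $t \in Q$ and then $\pi_{W} \subset Q$.
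In particular, the two pieces adjacent to a JSJ torus that is incompressible in $X$ are large for a common thick summand.

Every thick summand $Y$ has a large piece.
If $\partial Y \neq \emptyset$, take a piece containing a component of $\partial Y$.
This component is an incompressible torus, or else it has higher genus, non-cyclic image, and lies in a hyperbolic piece.
If $Y$ is closed, its group has cohomological dimension three, so it cannot act on $\cG_{0}$ with free vertex stabilizers.

Let $T$ be a JSJ torus of $E_{0}$ that is compressible in $X$, with a side $V \# Z$ and $X = X' \# Z$ as in (P4).
The side $V \# Z$ carries $\pi_{1}(Z)$, and the other side carries $\pi_{1}(X')$.
Since $T$ has cyclic image, a non-cyclic subgroup preserves at most one component of $U$ cut along the lifts of $T$.
So the large pieces for $Y$ all lie in $V \# Z$ if $Y$ is a summand of $Z$, and all lie on the other side if not.

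Cut $X$ along all such tori into \emph{regions}, which form a tree.
We have just assigned each thick summand to a unique region.
By (P3) and (P4), a twist along $T$, which preserves $L_{0}$, is isotopic to the product of the $\tau_{Y}$ over the thick summands on either side of $T$.
Multiplying these twists gives the product of the $\tau_{Y}$ over any set of regions.
It remains to show that $\mathcal{I}$ contains all or none of the thick summands in each region.

The pieces in a region are glued along tori that are incompressible in $X$.
So any two of its thick summands are joined by a chain in which consecutive terms $Y \neq Y'$ have a common large piece.
This piece is hyperbolic, because distinct thick subgroups intersect trivially.
Proposition~\ref{prop:equivariant} and Lemma~\ref{lem:tripod} show that $Y \in \mathcal{I}$ if and only if $Y' \in \mathcal{I}$.
\end{proof}

\subsection{Split links}

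\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
Let $L_{0}$ and $L_{1}$ be arbitrary cover-isotopic links in $X \in \cR$.
As before, choose $N$ and an isotopy of $U$ commuting with $N$ whose end $F$ takes $\Lambda_{0}$ to $\Lambda_{1}$.
The prime decomposition of the exterior of $L_{i}$ gives a splitting $X = \#_{j} Y_{ij}$ and sublinks $L_{ij} \subset Y_{ij}^{\circ}$ with irreducible exterior in $Y_{ij}$.
Here $L_{ij}$ may be empty, and $Y_{ij}$ may be $S^{3}$, in which case we call $L_{ij}$ \emph{local}.

A \emph{block} is a non-empty intersection of $\Lambda_{i}$ with a lift of some $Y_{ij}^{\circ}$.
Different blocks are separated by spheres in $U \setminus \Lambda_{i}$.
No such sphere separates two components of one block, because $\pi_{2}(U \setminus \Lambda_{i})$ is generated by the lifts of the splitting spheres.
Hence $F$ takes blocks to blocks.

The stabilizer of a non-compact block is an infinite free factor of $\pi$, and so it is its own commensurator.
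Since $F$ commutes with $N$, it takes such a block to a block with the same stabilizer.

A compact block has a link type in $S^{3}$, given by any embedding $U \subset S^{3}$, and the isotopy preserves it.
The number of $N$-orbits of blocks of a given type is
\[
[\pi : N] \, (a + \epsilon/q).
\]
Here $a$ is the number of local sublinks of this type, and $q \geq 2$ is the order of the group of the spherical summand.
We set $\epsilon = 1$ if this summand is one of the $Y_{ij}$ and its sublink lifts to the given type, and $\epsilon = 0$ otherwise.
The number determines $a$ and $\epsilon$.
In particular the local sublinks of $L_{0}$ and $L_{1}$ agree.
We delete them, since they can be carried along any isotopy in small balls.

The summands $Y_{ij}$ that carry no non-compact block are now prime.
So we can index the splittings in such a way that $\pi_{1}(Y_{0j})$ and $\pi_{1}(Y_{1j})$ are conjugate for every $j$.
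Then $Y_{0j}$ and $Y_{1j}$ contain the same prime summands.
By (P1), some diffeomorphism $k$ of $X$ fixing $\partial X$ takes each $Y_{0j}^{\circ}$ to $Y_{1j}^{\circ}$ and acts by a conjugation on the group of each prime summand.

We apply (P2) twice.
After composing with slides inside the $Y_{0j}^{\circ}$, the map $k$ acts by a conjugation on each $\pi_{1}(Y_{0j})$.
After precomposing with slides that fix $L_{0}$, it induces an inner automorphism of $\pi$.
By Lemma~\ref{lem:kernel}, composing with twists supported in the $Y_{1j}^{\circ}$ makes $k$ isotopic to the identity.
Throughout, $k(L_{0j})$ lies in $Y_{1j}^{\circ}$, and the pair $(Y_{1j}, k(L_{0j}))$ is diffeomorphic to $(Y_{0j}, L_{0j})$.
Replacing $L_{0}$ by $k(L_{0})$, we may assume that $Y_{0j}^{\circ} = Y_{1j}^{\circ}$ for all $j$.
Write $Y_{j}$ for this summand.

The links $L_{0j}$ and $L_{1j}$ are cover-isotopic in $Y_{j}$.
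If $\pi_{1}(Y_{j})$ is finite, this follows from the count above.
If it is infinite and the links are non-empty, then their blocks with stabilizer $\pi_{1}(Y_{j})$ are joined by an isotopy of $U$ commuting with $N$.
The embedding $U \to \widehat{Y}_{j}$ of Lemma~\ref{lem:embed} turns it into an isotopy of links in the finite cover $\widehat{Y}_{j}/(N \cap \pi_{1}(Y_{j}))$.
Since $Y_{j} \in \cR$, Proposition~\ref{prop:nonsplit} shows that $L_{0j}$ and $L_{1j}$ are isotopic in $Y_{j}$, and hence in $Y_{j}^{\circ}$.
Therefore $L_{0}$ and $L_{1}$ are isotopic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Apart from the ball, the manifolds in (1) and (2) are irreducible with infinite fundamental group, so an embedded Klein bottle would be $\pi_{1}$-injective.
But no non-trivial element of their groups is conjugate to its inverse.
Their Seifert fibered pieces are circle bundles, so (S) holds too.

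A homology sphere contains no Klein bottle, and its only possible spherical summand is $S^{3}/I^{*}$.
Its Seifert fibered submanifolds have pairwise coprime multiplicities \cite[Section 7]{EN85}.
This gives (3).

The five closed orientable flat manifolds other than $T^{3}$ have Seifert fibrations whose multiplicities are the five lists displayed in the proof of Lemma~\ref{lem:hyperbolic}.
None of these is independent.
The statement on spherical manifolds is immediate from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
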